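\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\DeclareMathOperator{\eind}{eind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\U}{\mathcal U}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathbf H}

\title[Symbol length, splitting degrees, and Kummer extensions]{Symbol length, splitting degrees, and Kummer extensions in Galois cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
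Krashen bounded the symbol length of a class in $H^d(F,\mu_\ell^{\otimes d})$ in terms of the degree of a splitting field, assuming bounds for splitting degrees in all lower cohomological degrees over all finite extensions of $F$. We show that the assumption is needed only over Kummer extensions of exponent $p$ of extensions of degree prime to $p$, for $p\mid\ell$. It can be weakened further to two conditions on a single field for each $p$. We also show that, with no assumption, even the main Galois-theoretic consequence of the theorem fails. In every degree $d\ge3$ there are classes split in degree $p$ (degree $4$ if $p=2$) whose smallest nilpotent splitting field is arbitrarily large.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field and let $\ell$ be prime to its characteristic. By the norm residue isomorphism theorem \cite{Voe}, the map $K^M_d(F)/\ell\to H^d(F,\mu_\ell^{\otimes d})$ is bijective, so every cohomology class is a sum of symbols. A short sum of symbols is split by a small radical extension. Does a class with a small splitting field have a short presentation?

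In degree $2$ it does. In higher degrees it need not, since $(a)\cup\beta$ is split by $F(\sqrt[\ell]{a})$ however complicated $\beta$ may be. Krashen \cite[Theorem~4.2]{Kra} proved that it does if all classes of lower degree, over all finite extensions $L/F$, have splitting fields of degree bounded in terms of $[L:F]$. Independently, Saltman \cite{Sal} bounded mod $2$ symbol lengths over fields of finite $u$-invariant. Both proofs use the Hochschild--Serre spectral sequence and enlarge the splitting field repeatedly.

Since then, Matzri \cite{Mat} has obtained explicit bounds in degree $2$, and Harbater, Hartmann and Krashen \cite{HHK} have bounded indices over semiglobal fields. Becher and Gosavi \cite{BG} have extended the applications to quadratic forms to real fields. They use Krashen's theorem in its original form, and ask whether bounds on splitting degrees of quadratic forms pass to finite extensions. We know of no earlier weakening of the hypothesis.

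In this paper we examine how much of that hypothesis is needed. We weaken it by comparing the cohomology of an ultraproduct of fields with the ultraproduct of their cohomology groups. We then show that little survives if it is removed altogether, by applying a Borsuk--Ulam theorem to a space of valuations.

\section{Overview and general remarks}

Throughout, $p$ is a prime, and the characteristic of every field is prime to the order of the coefficients. Finite extensions are separable. We write $H^n_p(F)$ for $H^n(F,\mu_p^{\otimes n})$.

\subsection*{Symbol length}

As in \cite{Kra}, the \emph{effective index} $\eind(\alpha)$ of a class is the least degree of a splitting field. Its \emph{length} $\lambda(\alpha)$ is the least number of symbols with sum $\alpha$. We let $\lambda^n_p(F)$ be the supremum of the length on $H^n_p(F)$.

\begin{defn}
A \emph{$p$-extension} is a finite tower of cyclic extensions of degree $p$. Its Galois closure then has $p$-power degree. A \emph{Kummer extension} is one of the form $E(\sqrt[p]{a_1},\dots,\sqrt[p]{a_s})/E$ with $\mu_p\subset E$. We call $M/F$ \emph{$p$-elementary} if $M$ is a Kummer extension of a finite extension of $F$ of degree prime to $p$.
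\end{defn}

\begin{thm*}[\ref{main}]
Suppose that for each prime $p\mid\ell$, each $p$-elementary extension $M/F$ and each $2\le q<d$, the effective indices on $H^q_p(M)$ are bounded in terms of $[M:F]$. Then the length of a class in $H^d(F,\mu_\ell^{\otimes d})$ is bounded in terms of its effective index.
\end{thm*}

Since $H^q(M,\mu_\ell^{\otimes q})\to H^q_p(M)$ is surjective, this contains Krashen's theorem. The proof does not use that theorem.

\subsection*{Conditions on a single field}

\begin{defn}
A \emph{Steinberg tensor} in $(F^*/F^{*p})^{\otimes n}$ is a tensor $a_1\otimes\dots\otimes a_n$ with $a_j+a_{j+1}=1$ for some $j$. Let $\rho^n_p(F;s)\in\N\cup\{\infty\}$ be the least $t$ such that every sum of at most $s$ pure tensors which vanishes in $H^n_p(F)$ is a sum of at most $t$ Steinberg tensors.
\end{defn}

\begin{thm*}[\ref{single}]
Let $L/F$ be a finite Galois extension with $\mu_\ell\subset L$. For $p\mid\ell$, let $E_p$ be the fixed field of a Sylow $p$-subgroup. Suppose that $\lambda_p^{d-1}(E_p)$ and all $\rho_p^d(E_p;s)$ are finite. Then the classes in $H^d(F,\mu_\ell^{\otimes d})$ split by $L$ have bounded length.
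\end{thm*}

Here nothing is assumed about fields outside $L$, or about degrees below $d-1$. By Proposition~\ref{compare}, the hypothesis follows from that of Theorem~\ref{main}, and hence from Krashen's.

For $p=2$, the condition on $\rho$ follows from a bound on Pfister numbers in $I^{d+1}$. In particular it is automatic in the top degree. Thus if $H^{d+1}_2(F)=0$, the single condition $\lambda^{d-1}_2(F)<\infty$ bounds the length of a class in $H^d_2(F)$ in terms of the degree of a $2$-extension splitting it (Theorem~\ref{two}).

\subsection*{Removing the hypothesis}

The example $(a)\cup\beta$ suggests a statement with no hypothesis at all: a class of bounded effective index should be a sum of boundedly many products $(a_i)\cup\beta_i$. This would give $\lambda(\alpha)\le C\,\lambda_p^{d-1}(F)$, with $C$ depending only on $d$, $p$ and $\eind(\alpha)$. It is false.

\begin{thm*}[\ref{counter}]
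For every $p$, every $d\ge3$ and every $N\ge 1$, there are a field $F\supset\mathbb C$ and a class $\alpha\in H^d_p(F)$ with the following properties. It is split by an extension of degree $p$ if $p$ is odd, and of degree $4$ if $p=2$. The degree of every nilpotent Galois extension splitting it has at least $N$ prime factors, counted with multiplicity. In particular, $\alpha$ is not a sum of fewer than $N$ products $(a_i)\cup\beta_i$.
\end{thm*}

The numbers here are the smallest possible. For $d=2$ the length is bounded in terms of the effective index. A nonzero class has no splitting field of degree prime to $p$, and quadratic extensions are abelian. For odd $p$, our splitting field of degree $p$ has dihedral Galois closure. So the theorem of Rowen and Saltman \cite{RS} that dihedral algebras are cyclic has no analogue in higher degree.

\subsection*{What is not proved}

One would like to assume only that $\lambda_p^{d-1}(F)$ is finite. Theorem~\ref{counter} rules out the natural proof of this statement, but we neither prove nor disprove the statement itself. Nor do we settle the problem, discussed in \cite{Kahn,BG}, of whether finite length in degree $2$ forces finite length in all degrees. As in \cite{Kra}, our upper bounds are not explicit.

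\section{Ultraproducts and bounded families of classes}

\subsection{The comparison sequence}

Fix a nonprincipal ultrafilter $\U$ on $\N$. ``Almost all $i$'' means all $i$ in some member of $\U$. A sequence is \emph{$\U$-bounded} if it is bounded on some member of $\U$.

Let $F_i$ be fields with separable closures $\bar F_i$, and put $F=\prod F_i/\U$. We take the separable closure $\bar F$ of $F$ inside $\prod\bar F_i/\U$. By \L o\'s's theorem, the finite extensions of $F$ in $\bar F$ are exactly the fields $K=\prod K_i/\U$ with $[K_i:F_i]$ bounded. If $L/K$ is a Galois extension of such fields, then $L_i/K_i$ is Galois with the same group for almost all $i$. These identifications are compatible with enlarging $L$.

A finite Galois module $A$ over $K$ therefore determines a module over almost every $K_i$, which we also call $A$. A continuous cochain over $K$ factors through a finite Galois group, so it too determines a cochain over almost every $K_i$. This gives an injective map of complexes
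\[
C^\bullet(K,A)\longrightarrow \prod C^\bullet(K_i,A)/\U .
\]
The cohomology of the target is $\HH^n(K,A)=\prod H^n(K_i,A)/\U$. Let $\CC^n(K,A)$ be the cohomology of the quotient complex. We obtain an exact sequence
\begin{equation}\label{seq}
H^n(K,A)\xrightarrow{\iota}\HH^n(K,A)\to\CC^n(K,A)\to H^{n+1}(K,A)\xrightarrow{\iota}\HH^{n+1}(K,A),
\end{equation}
compatible with restriction to finite extensions. The map $\iota$ respects Kummer classes and cup products. Since $A$ is finite, the quotient complex is zero in degree $0$, so $\CC^0=0$.

Both complexes are exact functors of $A$, and hence so is their quotient. Thus the groups $\CC^n(K,-)$ have long exact sequences. For $L/K$ finite, the Shapiro map is a quasi-isomorphism on both complexes. It therefore induces an isomorphism
\begin{equation}\label{shapiro}
\CC^n(K,\Ind_{L/K}A)\cong\CC^n(L,A).
\end{equation}
If $A$ is a module over $K$, restriction corresponds under \eqref{shapiro} to the inclusion $A\to\Ind_{L/K}A$.

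Call a finite $p$-primary module \emph{unipotent} if the Galois group acts on it through a $p$-group.

\begin{lem}\label{formal}
Let $A$ be a finite $p$-primary module over $K$, and let $L/K$ be finite.
\begin{enumerate}
\item If $A$ is unipotent and $\CC^n(K,\Z/p)=0$, then $\CC^n(K,A)=0$.
\item The restriction $\CC^n(K,A)\to\CC^n(L,A)$ is injective in each of the following cases:
\begin{enumerate}
\item $[L:K]$ is prime to $p$;
\item $\CC^{n-1}(K,B)=0$ for every finite $p$-primary module $B$;
\item $A$ is unipotent, $L/K$ is a $p$-extension, and $\CC^{n-1}(K,\Z/p)=0$.
\end{enumerate}
\end{enumerate}
\end{lem}

\begin{proof}
A unipotent module is a successive extension of copies of $\Z/p$, which gives (1). In case (a), $A$ is a direct summand of $\Ind_{L/K}A$. In general, the kernel of restriction is a quotient of $\CC^{n-1}(K,B)$, where $B=(\Ind_{L/K}A)/A$. This settles (b). In case (c), the module $B$ is unipotent and we apply (1).
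\end{proof}

\subsection{Symbols and relations}

\begin{lem}\label{dict}
Let $K=\prod K_i/\U$ and $n\ge1$.
\begin{enumerate}
\item An element $(\alpha_i)\in\HH^n(K,\mu_\ell^{\otimes n})$ is in the image of $\iota$ if and only if $\lambda(\alpha_i)$ is $\U$-bounded.
\item The map $\iota$ is injective on $H^n_p(K)$ if and only if $\rho^n_p(K_i;s)$ is $\U$-bounded for every $s$.
\end{enumerate}
\end{lem}

\begin{proof}
The images of sums of $s$ symbols over $K$ are exactly the elements represented by sequences of sums of $s$ symbols. So (1) follows from the norm residue theorem for $K$.

For (2), note that a finite list of elements of $K^*$ satisfies the same linear relations modulo $p$-th powers as almost all of its components. An identity between two finite sums of pure tensors therefore holds over $K$ if and only if it holds over almost all $K_i$.

Assume the bounds, and let $x$ be a sum of $s$ pure tensors whose class lies in $\ker\iota$. Almost all $x_i$ are sums of a fixed number of Steinberg tensors. Taking ultraproducts of the entries expresses $x$ as a sum of Steinberg tensors, so its class is zero.

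Conversely, suppose that $\rho^n_p(K_i;s)$ is not $\U$-bounded. Choose sums $x_i$ of $s$ pure tensors, with trivial class, for which the number of Steinberg tensors needed is not $\U$-bounded. They define a tensor $x$ over $K$ whose class lies in $\ker\iota$. It is not a sum of Steinberg tensors, so its class is nonzero by the norm residue theorem.
\end{proof}

\section{Bounding symbol length in terms of effective indices}

The following proposition is the key step. An element of $\CC^q$ need not come from $\HH^q$. The obstruction, however, is an ordinary cohomology class over the ultraproduct. It is thus a finite sum of symbols, and one Kummer extension removes it.

\begin{prop}\label{vanish}
Let $F=\prod F_i/\U$ and $n\ge0$.
\begin{enumerate}
\item Suppose that for every $p$-elementary $M/F$ and $2\le q\le n$, each element of $\HH^q(M,\Z/p)$ dies in a finite extension of $M$. Then $\CC^q(K,A)=0$ for all $q\le n$, all finite $K/F$ and all finite $p$-primary modules $A$ over $K$.
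\item Suppose that $\mu_p\subset F$, and that for every Kummer extension $M/F$ and $2\le q\le n$, each element of $\HH^q(M,\Z/p)$ dies in a $p$-extension of $M$. Then $\CC^q(K,\Z/p)=0$ for all $q\le n$ and all $p$-extensions $K/F$.
\end{enumerate}
\end{prop}

\begin{proof}
Both hypotheses hold automatically for $q=1$, since a character of order $p$ dies in a cyclic extension of degree $p$. We use induction on $q$, starting from $\CC^0=0$.

For (1), let $E/F$ have degree prime to $p$ and contain $\mu_p$. We claim that $\CC^q(E,\Z/p)=0$. Let $c$ be an element of this group, and let $x\in H^{q+1}(E,\Z/p)$ be its image under \eqref{seq}. As $\mu_p\subset E$, the class $x$ is a sum of symbols. It therefore dies in a Kummer extension $M/E$. By \eqref{seq}, $c_M$ is the image of an element $\beta\in\HH^q(M,\Z/p)$.

The extension $M/F$ is $p$-elementary, so $\beta_L=0$ for some finite $L/M$. Hence $c_L=0$. By the inductive hypothesis and Lemma~\ref{formal}(2b), $c=0$. This proves the claim.

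Now let $A$ be any finite $p$-primary module over $F$. Choose a finite Galois extension containing $\mu_p$ and trivializing $A$, and let $E$ be the fixed field of a Sylow $p$-subgroup. Then $\mu_p\subset E$ and $A$ is unipotent over $E$. Parts (1) and (2a) of Lemma~\ref{formal} give $\CC^q(F,A)=0$. The statement for $K$ follows from \eqref{shapiro}.

For (2), run the proof of the claim with $E=F$. Now $L/F$ is a $p$-extension, so Lemma~\ref{formal}(2c) applies and gives $\CC^q(F,\Z/p)=0$. If $K/F$ is a $p$-extension, then $\Ind_{K/F}\Z/p$ is unipotent. We conclude by Lemma~\ref{formal}(1) and \eqref{shapiro}.
\end{proof}

\begin{thm}\label{main}
Fix positive integers $d,\ell,e$ and a sequence $(N_m)$. There is a constant $C$ with the following property. Let $F$ be a field such that $\eind(\beta)\le N_{[M:F]}$ whenever $p\mid\ell$, $M/F$ is $p$-elementary, $2\le q<d$ and $\beta\in H^q_p(M)$. Then every $\alpha\in H^d(F,\mu_\ell^{\otimes d})$ with $\eind(\alpha)\le e$ has $\lambda(\alpha)\le C$.
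\end{thm}

\begin{proof}
If not, choose fields $F_i$ satisfying the hypothesis, and classes $\alpha_i$ with $\lambda(\alpha_i)\ge i$ which are split by extensions $L_i/F_i$ of degree at most $e$. Form the ultraproducts $F$ and $L$.

A $p$-elementary extension of $F$ is an ultraproduct of $p$-elementary extensions of the same degree. So Proposition~\ref{vanish}(1) applies with $n=d-1$, for each $p\mid\ell$. Applying Lemma~\ref{formal}(2b) to each primary part, we find that
\begin{equation}\label{inj}
\CC^d(F,\mu_\ell^{\otimes d})\longrightarrow\CC^d(L,\mu_\ell^{\otimes d})
\end{equation}
is injective. The element $(\alpha_i)$ dies over $L$, so its image in $\CC^d(F,\mu_\ell^{\otimes d})$ is zero. By \eqref{seq} it lies in the image of $\iota$. This contradicts Lemma~\ref{dict}(1).
\end{proof}

\begin{thm}\label{single}
Fix positive integers $d\ge2$, $\ell$, $e$, $N$ and a function $R\colon\N\to\N$. There is a constant $C$ with the following property. Let $L/F$ be Galois of degree at most $e$, with $\mu_\ell\subset L$. For each $p\mid\ell$, let $E_p$ be the fixed field of a Sylow $p$-subgroup of $\Gal(L/F)$, and suppose that
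\[
\lambda^{d-1}_p(E_p)\le N,\qquad \rho^d_p(E_p;s)\le R(s)\ \text{ for all } s.
\]
Then every $\alpha\in H^d(F,\mu_\ell^{\otimes d})$ with $\alpha_L=0$ has $\lambda(\alpha)\le C$.
\end{thm}

\begin{proof}
Take a sequence of counterexamples with $\lambda(\alpha_i)\ge i$, and form the ultraproducts $F\subset E_p\subset L$. As in the previous proof, it suffices to show that \eqref{inj} is injective.

A $p$-group acts trivially on $\mu_p$, so $\mu_p\subset E_p$. By Lemma~\ref{dict}, the map $\iota$ for $E_p$ and $\Z/p$ is surjective in degree $d-1$ and injective in degree $d$. Hence $\CC^{d-1}(E_p,\Z/p)=0$ by \eqref{seq}.

The $p$-primary part $A$ of $\mu_\ell^{\otimes d}$ is unipotent over $E_p$, and $L/E_p$ is a $p$-extension. By parts (2a) and (2c) of Lemma~\ref{formal}, both maps in
\[
\CC^d(F,A)\to\CC^d(E_p,A)\to\CC^d(L,A)
\]
are injective.
\end{proof}

We now check that this hypothesis follows from that of Theorem~\ref{main}. Case (2) below shows that it can also be tested on the Kummer extensions of $E_p$ alone.

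\begin{prop}\label{compare}
Fix $p,d,e$ and $(N_m)$. There are an integer $N$ and a function $R$ such that
\[
\lambda^q_p(K)\le N\quad(1\le q<d),\qquad \rho^q_p(K;s)\le R(s)\quad(1\le q\le d)
\]
whenever $[K:F]\le e$ and one of the following holds.
\begin{enumerate}
\item $F$ satisfies the hypothesis of Theorem~\ref{main} for $\ell=p$.
\item $\mu_p\subset F$ and $K/F$ is a $p$-extension. For every Kummer extension $M/F$ and $2\le q<d$, each class in $H^q_p(M)$ is split by a $p$-extension of degree at most $N_{[M:F]}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $K/F$ be an ultraproduct of such extensions. By Proposition~\ref{vanish} and \eqref{seq}, the map $\iota$ on $H^q_p(K)$ is surjective for $q<d$ and injective for $q\le d$. By Lemma~\ref{dict}, none of the quantities in the statement can tend to infinity along a sequence of such extensions.
\end{proof}

\section{Cohomology at $2$, Pfister numbers and the $u$-invariant}

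In this section $p=2$, and $I^n(F)$ is the $n$-th power of the fundamental ideal of the Witt ring. We use the isomorphisms $e_n\colon I^n(F)/I^{n+1}(F)\to H^n_2(F)$ of \cite{OVV}, which take Pfister forms to symbols.

We say that a function $P\colon\N\to\N$ \emph{bounds the $n$-Pfister numbers} of $F$ if every $s$-dimensional form in $I^n(F)$ is Witt equivalent to a sum of at most $P(s)$ scalar multiples of $n$-fold Pfister forms.

\begin{thm}\label{two}
Let $d\ge2$.
\begin{enumerate}
\item Suppose that $\lambda_2^{d-1}(F)\le N$ and that $P$ bounds the $(d+1)$-Pfister numbers of $F$. If $\alpha\in H^d_2(F)$ is split by a $2$-extension of degree $e$, then $\lambda(\alpha)$ is bounded in terms of $d$, $e$, $N$ and $P$.
\item If $H^{d+1}_2(F)=0$, one may take $P=0$.
\item A function $P$ as in (1) exists if $F$ satisfies either hypothesis of Proposition~\ref{compare}.
\end{enumerate}
\end{thm}

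\begin{proof}
Witt equivalence of two forms of given dimensions is a first-order condition on their coefficients. It therefore holds over an ultraproduct if and only if it holds over almost all factors.

(1) Let $K$ be an ultraproduct of fields $K_i$ whose $(d+1)$-Pfister numbers are bounded by $P$. Let $x\in H^d_2(K)$ lie in $\ker\iota$, and write $x=e_d(\phi)$ with $\phi$ a sum of $d$-fold Pfister forms. Then $\phi_i\in I^{d+1}(K_i)$ for almost all $i$. So $\phi_i$ is Witt equivalent to a sum of at most $P(\dim\phi)$ scaled $(d+1)$-fold Pfister forms. The same is then true of $\phi$, and $x=0$.

By Lemma~\ref{dict}(2), $\rho^d_2(F;s)$ is therefore bounded in terms of $d$, $s$ and $P$. Now apply Theorem~\ref{single} to the Galois closure of the splitting field, for which $E_2=F$.

(2) Every $(d+1)$-fold Pfister form lies in $I^{d+2}(F)$. It is thus hyperbolic by the Arason--Pfister Hauptsatz \cite[Ch.~X]{Lam}, and $I^{d+1}(F)=0$.

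(3) Let $\phi_i\in I^{d+1}(F)$ be forms of dimension $s$, and let $\phi$ be the form they define over the ultrapower $K$ of $F$. By Proposition~\ref{vanish}, $\iota$ is injective on $H^n_2(K)$ for $n\le d$. The form $\phi$ lies in $I(K)$. If $\phi\in I^n(K)$ with $n\le d$, then $\iota(e_n(\phi))=0$, so $\phi\in I^{n+1}(K)$.

Thus $\phi$ is Witt equivalent to a finite sum of scaled $(d+1)$-fold Pfister forms, and the same number of terms serves for almost all $\phi_i$. Hence the number of terms needed cannot tend to infinity along such a sequence.
\end{proof}

We also obtain a sharper form of Krashen's criterion for finiteness of the $u$-invariant. Write $\ind(\beta)$ for the greatest common divisor of the degrees of the splitting fields of $\beta$.

\begin{thm}\label{u}
Conditions (1) and (2) below are equivalent, and they follow from (3).
\begin{enumerate}
\item $u(F(\sqrt{-1}))<\infty$.
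\item For $n\ge2$ and $M/F$ multiquadratic, each class in $H^n_2(M)$ is split by a $2$-extension of degree bounded in terms of $n$ and $[M:F]$.
\item For $n\ge2$, $E/F$ of odd degree and $M/E$ multiquadratic, the function $\ind$ on $H^n_2(M)$ is bounded in terms of $n$ and $[M:E]$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (2). Proposition~\ref{compare}(2) gives $\lambda^n_2(F)<\infty$ for all $n$. By \cite[Theorem~5.4]{BG}, this is equivalent to (1).

Assume (1). By \cite{Leep}, $u(M(\sqrt{-1}))$ is bounded in terms of $[M:F]$. Every class has the form $e_n(\phi)$, and $\phi$ becomes hyperbolic after adjoining $\sqrt{-1}$ and at most $u(M(\sqrt{-1}))/2$ further square roots. This gives (2).

Assume (3), and let $F_2$ be the fixed field of a Sylow $2$-subgroup of the absolute Galois group. A class over a multiquadratic extension $M_2/F_2$ comes from a class $\beta$ over some $M/E$ as in (3), with $[M:E]=[M_2:F_2]$. Choose a splitting field $L/M$ of $\beta$ whose degree has the same $2$-adic valuation as $\ind(\beta)$. The factors of $L\otimes_MM_2$ are $2$-extensions of $M_2$, and one of them has degree at most $\ind(\beta)$. So $F_2$ satisfies (2), and hence (1). By Springer's theorem on extensions of odd degree \cite[Ch.~VII]{Lam}, $F$ satisfies (1).
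\end{proof}

\section{Classes with no small nilpotent splitting field}

We write $\Omega(n)$ for the number of prime factors of $n$, counted with multiplicity.

\subsection{The construction}

Fix $p$, $d\ge3$ and $N\ge1$. Put $r=2$ if $p$ is odd, and $r=3$ if $p=2$.

Let $E$ be the function field of the complex torus with coordinates $\theta_i$ $(i\in\Z/r)$ and equation $\prod\theta_i=1$. Let $F'$ be the rational function field over $E$ in the variables
\[
x_{i,j,k}\qquad(i\in\Z/r,\quad 1\le j\le N,\quad 1\le k\le d-1).
\]
Let $\sigma$ be the automorphism of $F'$ which adds $1$ to every index $i$, and let $F$ be its fixed field. Define
\[
\alpha=\cores_{F'/F}\sum_{j=1}^N(\theta_0,x_{0,j,1},\dots,x_{0,j,d-1})\in H^d_p(F).
\]
Then
\begin{equation}\label{alpha}
\alpha_{F'}=\sum_{i,j}(\theta_i,x_{i,j,1},\dots,x_{i,j,d-1}).
\end{equation}

Choose $p$-th roots $\eta_i$ of the $\theta_i$ with product $1$, and let $F''$ be the field they generate over $F'$. Extend $\sigma$ by $\eta_i\mapsto\eta_{i+1}$. Then $F''/F$ is Galois with group $V\rtimes\langle\sigma\rangle$, where
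\[
V=\Gal(F''/F')=\Big\{(\zeta_i)\in\mu_p^r:\ \prod\zeta_i=1\Big\}.
\]
The group $\langle\sigma\rangle$ acts faithfully on $V$.

\begin{thm}\label{counter}
The class $\alpha$ is split by an extension of degree $p^{r-1}$. If $M/F$ is a Galois extension splitting $\alpha$ whose group is nilpotent, or has order prime to $r$, then $\Omega([M:F])\ge N$. In particular, $\alpha$ is not a sum of fewer than $N$ products $(a_i)\cup\beta_i$.
\end{thm}

The first assertion is immediate. Indeed $\alpha_{F''}=0$, and $F''$ has degree $r$, prime to $p$, over $(F'')^\sigma$. So $(F'')^\sigma$ splits $\alpha$, and its degree over $F$ is $p^{r-1}$. The last assertion follows from the second by adjoining $p$-th roots of the $a_i$.

For the second assertion, we will show that a small splitting field must contain $F''$ locally at a large family of valuations. Its decomposition groups then give a covering of this family which contradicts a Borsuk--Ulam theorem.

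\subsection{Local splitting fields}

The following is an alternating version of Tao's lemma on the slice rank of a diagonal tensor \cite{Tao}.

\begin{lem}\label{slice}
Let $n\ge2$, and let $U$ be a finite-dimensional vector space with basis $e_{b,k}$ $(b\in B,\ 1\le k\le n)$. Suppose that $\omega=\sum_bc_b\,e_{b,1}\wedge\dots\wedge e_{b,n}$ maps to zero in $\bigwedge^n(U/Z)$. Then $\dim Z\ge\#\{b:c_b\ne0\}$.
\end{lem}

\begin{proof}
We may assume that the ground field is algebraically closed. The subspaces of dimension $\dim Z$ with the stated property form a nonempty closed subset of a Grassmannian. It is stable under the diagonal torus $\{(t_{b,k}):\prod_kt_{b,k}=1\text{ for all }b\}$, which fixes $\omega$. By Borel's fixed point theorem we may assume that $Z$ is stable under this torus.

Since $n\ge2$, the basis vectors have distinct weights. So $Z$ is spanned by basis vectors. It must then contain some $e_{b,k}$ for each $b$ with $c_b\neq0$.
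\end{proof}

Let $\Lambda$ be the lattice of Laurent monomials in the $x_{i,j,k}$, and put $W=\Hom(\Lambda,\mathbb R)$. Each $w\in W$ defines a valuation on $F'$, trivial on $E$, by
\[
v_w\Big(\sum_{y\in\Lambda} c_y\,y\Big)=\min\{w(y):c_y\ne0\}.
\]
Its value group is $w(\Lambda)$, and its residue field is purely transcendental over $E$. For fixed $f\neq 0$, the number $v_w(f)$ depends continuously on $w$. Let $K_w$ be the completion of $F'$. We let $\sigma$ act on $W$ by $\sigma w=w\circ\sigma^{-1}$, so that $v_{\sigma w}=v_w\circ\sigma^{-1}$.

The next proof uses a standard map from the Milnor ring of a valued field to an exterior algebra; compare \cite{Wad}.

\begin{lem}\label{local}
Let $K/K_w$ be a finite extension splitting $\alpha$. Suppose that
\[
\operatorname{rank}(\ker w)+\Omega([K:K_w])<2N.
\]
Then every $\theta_i$ is a $p$-th power in $K$.
\end{lem}

\begin{proof}
If not, choose a homomorphism $\psi\colon K^*\to\Z/p$ which is nonzero on some $\theta_i$. Since $\prod\theta_i=1$, it is nonzero on at least two of them. Let $v$ be the valuation of $K$, with value group $A$, and put
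\[
\nu=(\psi,v)\colon K^*\to\Z/p\oplus A/pA.
\]
The map $\nu$ kills $-1$ and all principal units, since these are $p$-th powers.

We claim that $\nu(y)\wedge\nu(1-y)=0$ for $y\neq0,1$. If $v(y)>0$ or $v(1-y)>0$, one factor is zero. If $v(y)<0$, the factors are equal. In the remaining case both lie in the line $\Z/p$. So $\nu$ induces a homomorphism
\[
H^d_p(K)=K^M_d(K)/p\longrightarrow\textstyle\bigwedge^d(\Z/p\oplus A/pA).
\]
Apply it to \eqref{alpha}. Since $v(\theta_i)=0$ and $\alpha_K=0$, the element
\[
\sum_{i,j}\psi(\theta_i)\,x_{i,j,1}\wedge\dots\wedge x_{i,j,d-1}\in\textstyle\bigwedge^{d-1}(\Lambda/p\Lambda)
\]
maps to zero in $\bigwedge^{d-1}(A/pA)$. By Lemma~\ref{slice}, the kernel of $\Lambda/p\Lambda\to A/pA$ has dimension at least $2N$.

On the other hand, this map factors through $w(\Lambda)/pw(\Lambda)$. The kernel of the first factor has dimension $\operatorname{rank}(\ker w)$. The kernel of the second is isomorphic to the $p$-torsion of $A/w(\Lambda)$, whose order divides $[K:K_w]$. So the whole kernel has dimension less than $2N$, a contradiction.
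\end{proof}

\subsection{A family of valuations}

Let $J_m$ be the join of $m+1$ copies of $\Z/r$, with $\sigma$ acting by translation on each copy. We use the following form of the Borsuk--Ulam theorem, due to Dold \cite{Dold}: \emph{there is no $\sigma$-equivariant continuous map $J_m\to J_{m-1}$.}

\begin{lem}\label{family}
For every $m\ge0$ there is a continuous equivariant map $J_m\to W$, $z\mapsto w_z$, such that $\operatorname{rank}(\ker w_z)\le m$ for all $z$.
\end{lem}

\begin{proof}
Choose $u_0,\dots,u_m\in W$ whose coordinates, taken together, are algebraically independent over $\mathbb Q$. Send the vertex $i$ of the $s$-th copy of $\Z/r$ to $\sigma^iu_s$, and extend linearly over simplices. A point of the image has the form $w=\sum_st_s\sigma^{i_s}u_s$ with $\sum t_s=1$.

Suppose that $y_0,\dots,y_m\in\ker w$ are linearly independent. Then the square matrix $\big((\sigma^{i_s}u_s)(y_a)\big)_{s,a}$ is singular. Its determinant is a nonzero polynomial, with integer coefficients, in the coordinates of the $u_s$. This is impossible.
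\end{proof}

The last step of the proof below is the usual covering argument for the genus of a free action \cite{Sch}.

\begin{proof}[Proof of Theorem~\ref{counter}]
Put $\Gamma=\Gal(M/F)$ and $m=\Omega(|\Gamma|)$, and suppose that $m<N$. Under either assumption on $\Gamma$, its elements of $r$-power order commute with its elements of $p$-power order. Put
\[
\tilde M=MF'',\qquad G=\Gal(\tilde M/F),\qquad H=\Gal(\tilde M/F').
\]
Take the map of Lemma~\ref{family}. For $z\in J_m$, let $\delta(z)$ be the $H$-conjugacy class of decomposition groups of $v_{w_z}$ in $\tilde M/F'$. The group $G/H=\langle\sigma\rangle$ acts on $H$-conjugacy classes of subgroups of $H$, and $\delta$ is equivariant.

\smallskip\noindent
\emph{Step 1: each $D\in\delta(z)$ maps injectively to $\Gamma$ and surjectively to $V$.}

Write $w=w_z$. For a suitable embedding of $\tilde M$ in an algebraic closure of $K_w$, we have $D=\Gal(\tilde MK_w/K_w)$. The degree of $MK_w/K_w$ divides $|\Gamma|$, and $m+m<2N$. So Lemma~\ref{local} gives $F''\subset MK_w$. Hence $\tilde MK_w=MK_w$, which proves injectivity.

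The residue field of $K_w$ is purely transcendental over $E$, so $E^*/E^{*p}$ injects into $K_w^*/K_w^{*p}$. This proves surjectivity. In particular, $1\le\Omega(|D|)\le m$.

\smallskip\noindent
\emph{Step 2: no class $\delta(z)$ is fixed by $\sigma$.}

Otherwise some $g\in G\setminus H$ normalizes a group $D\in\delta(z)$. Replacing $g$ by a power with exponent prime to $r$, we may assume that its order is a power of $r$.

Let $h\in D$ have $p$-power order. The commutator $[g,h]$ lies in $D$ and has trivial image in $\Gamma$. By Step 1 it is trivial. Also by Step 1, such elements $h$ map onto $V$. So $g$ acts trivially on $V$, contrary to the faithfulness of the action of $\langle\sigma\rangle$.

\smallskip\noindent
\emph{Step 3: if $D\in\delta(z)$, then $D$ contains a member of $\delta(z')$ for all $z'$ near $z$.}

Write $w=w_z$. Let $f\in F'[T]$ be the minimal polynomial of a primitive element of $\tilde M^D/F'$. We must show that $f$ has a root in $K_{w'}$ for all $w'$ near $w$. We may assume that $\deg f>1$.

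The polynomial $f$ has a simple root in $K_w$. If $y\in F'$ is close enough to this root, the coefficients of $f(y+T)=\sum c_kT^k$ satisfy $c_0c_1\ne0$ and
\[
v_w\big(c_kc_0^{k-1}/c_1^k\big)>0\qquad(k\ge2).
\]
These finitely many inequalities remain true for $w'$ near $w$. For such $w'$, the polynomial $c_0^{-1}f(y+c_0c_1^{-1}T)$ is $v_{w'}$-integral and reduces to $1+T$. By Hensel's lemma it has a root in $K_{w'}$.

\smallskip\noindent
\emph{Step 4: the contradiction.}

For $1\le s\le m$, let $X_s$ be the set of $z$ such that $\Omega(|D|)=s$ for $D\in\delta(z)$. These sets are $\sigma$-stable, and they cover $J_m$ by Step 1. By Step 3, $\delta$ is locally constant on each $X_s$.

By Step 2, $\langle\sigma\rangle$ acts freely on the image of $\delta$. Choose one class in each orbit, and let $Y_s\subset X_s$ be the set where $\delta$ takes a chosen value. Then $Y_s$ is open in $X_s$, and $X_s$ is the disjoint union of the $r$ translates of $Y_s$.

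Give $J_m$ a $\sigma$-invariant metric, and define
\[
f_s(z)=\max\{0,\ \dist(z,X_s\setminus Y_s)-\dist(z,Y_s)\},
\]
with $f_s=0$ if $X_s$ is empty. This function is continuous and is positive on $Y_s$. If $f_s(\sigma^{-i}z)>0$, then $z$ is strictly closer to $\sigma^iY_s$ than to any other translate of $Y_s$. So, for given $z$ and $s$, this happens for at most one $i\in\Z/r$. For given $z$, it happens for at least one pair $(s,i)$.

Regard the pairs $(s,i)$ as the vertices of $J_{m-1}$. The numbers $f_s(\sigma^{-i}z)$, divided by their sum, are then the barycentric coordinates of a point of $J_{m-1}$. This defines a continuous equivariant map $J_m\to J_{m-1}$, contradicting Dold's theorem.
\end{proof}

\begin{rem}
The lower bound has the correct order of growth. The $N$ summands defining $\alpha$ are all images of the class obtained for $N=1$. If that class has length $c$, then $\lambda(\alpha)\le cN$. So $\alpha$ is a sum of at most $cN$ products $(a_i)\cup\beta_i$, and is split by a Kummer extension of degree at most $p^{cN}$.
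\end{rem}

\end{document}
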